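\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,yhmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Res}{Res}
\DeclareRobustCommand{\w}[1]{\wideparen{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sL}{\mathscr{L}}
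\newcommand{\sU}{\mathscr{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hot}{\widehat{\otimes}}

\begin{document}
\title[Proper maps and semiample tangent sheaves]{A Proper Mapping Theorem for $\w{\cD}$-modules on spaces with semiample tangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Y$ be a proper morphism of rigid analytic spaces over a complete extension of $\mathbb{Q}_p$, with $X$ smooth. We prove that if the tangent sheaf of $X$ is semiample relative to $Y$, then $f_*\w{\cD}_X$ is a full Fr\'echet--Stein sheaf and the functors $\rR^jf_*$ preserve coadmissibility. This extends a theorem of Bode, which requires generation by vector fields and a discretely valued field.

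For an arbitrary Lie algebroid we obtain the same conclusion from an ellipticity condition. This condition is necessary and sufficient if the conclusion is required for the deformation of the enveloping algebra to its algebra of symbols. For the tangent sheaf we show that it is equivalent to semiampleness.
\end{abstract}
\maketitle

\section{Introduction}
Fix a complete nonarchimedean extension $K$ of $\mathbb{Q}_p$ and a proper morphism $f:X\to Y$ of rigid analytic spaces over $K$. Kiehl \cite{Kiehl} proved that the functors $\rR^jf_*$ preserve coherence. Over the sheaf $\w{\cD}_X$ of Ardakov--Wadsley \cite{AW}, coadmissible modules take the place of coherent ones, and Bode obtained the following counterpart.

\begin{theorem}[{\cite[Theorem 1.2]{Bode}}]\label{bode}
Let $K$ be discretely valued and $X$ smooth. Suppose that $\cT_X$ is a quotient of a Lie algebroid which, locally on $Y$, is a free $\cO_X$-module. Then $f_*\w{\cD}_X$ is a Fr\'echet--Stein sheaf, and each $\rR^jf_*$ sends coadmissible $\w{\cD}_X$-modules to coadmissible $f_*\w{\cD}_X$-modules. If $\cT_X$ is itself free locally on $Y$, then $f_*\w{\cD}_X$ is a full Fr\'echet--Stein sheaf.
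\end{theorem}

Bode interprets this hypothesis as a way of ensuring a properness property of the cotangent bundle. Our aim is to show that properness alone is enough. Call a vector bundle $\cE$ on $X$ \textbf{$f$-semiample} if for every affinoid open $W\subseteq Y$ there are $d\geq1$ and sections $\sigma_1,\dots,\sigma_r$ of $\Sym^d\cE$ over $f^{-1}W$ which, as functions on the dual bundle, have no common zero outside the zero section. Equivalently, they define a proper map from the dual bundle over $f^{-1}W$ to $W\times\bA^r$.

\begin{theorem}\label{main}
Suppose that $X$ is smooth and that $\cT_X$ is $f$-semiample.
\begin{enumerate}[(i)]
\item We have $\gr f_*\cD_X=f_*\Sym\cT_X$. The sheaf $f_*\w{\cD}_X$ is the Fr\'echet completion of $f_*\cD_X$, and it is a full Fr\'echet--Stein sheaf.
\item For every coadmissible $\w{\cD}_X$-module $\cM$ and every $j\geq0$, the $f_*\w{\cD}_X$-module $\rR^jf_*\cM$ is coadmissible.
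\end{enumerate}
\end{theorem}

There is a version for every Lie algebroid $\sL$, and it has a converse. Say that $(f,\sL)$ has the \textbf{proper mapping property} if $f_*\w{\sU(\sL)}$ is a full Fr\'echet--Stein sheaf and all $\rR^jf_*$ preserve coadmissibility. Call $\sL$ \textbf{$f$-elliptic} if it is $f$-semiample and the $\sigma_i$ can be chosen to be principal symbols of sections of $\sU(\sL)$ over $f^{-1}W$. Put $\bB=\Sp K\langle h\rangle$, and let $\sL_h$ be the pullback of $\sL$ to $X\times\bB$ with bracket and anchor multiplied by $h$. Its enveloping algebra is the usual family joining $\sU(\sL)$ to $\Sym\sL$.

\begin{theorem}\label{criterion}
Let $\sL$ be a Lie algebroid on $X$, which need not be smooth. The following conditions are equivalent, and they imply that $(f,\sL)$ has the proper mapping property.
\begin{enumerate}[(a)]
\item $\sL$ is $f$-elliptic.
\item $(f\times\mathrm{id}_{\bB},\sL_h)$ has the proper mapping property.
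\end{enumerate}
If $X$ is smooth and $\sL=\cT_X$, they hold if and only if $\cT_X$ is $f$-semiample.
\end{theorem}

Some comments are in order.
\begin{enumerate}[(i)]
\item Theorem \ref{bode} falls under the case $d=1$. Even there we gain fullness, which was left open in the introduction of \cite{Bode}. We also remove the restriction on $K$, as was anticipated in the introduction of \cite{Six}.
\item The case $d>1$ covers bielliptic surfaces, some fibrations with multiple fibres, and Hopf manifolds with unequal weights. In these examples global vector fields do not generate $\cT_X$.
\item Theorem \ref{main} becomes false if `semiample' is replaced by `nef'. In section 7 we give a family of ruled surfaces with nef tangent sheaf for which its conclusion holds exactly at the semiample members. We have not proved in general that the proper mapping property for $\cT_X$ alone, without the parameter $h$, forces semiampleness.
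\item Like \cite{Bode}, this paper concerns the sheaf-theoretic pushforward. The $\w{\cD}$-module direct image $f_+$ is a different functor, which is treated for projective morphisms in \cite{Six}.
\item Passing from semiample to elliptic means lifting symbols to operators. The key step, Proposition \ref{big}, says that a semiample tangent sheaf with positive determinant is big. For Fano manifolds this would follow from the Campana--Peternell conjecture, a proof of which is announced in \cite{CP}. We need it for orbifolds, which need not be homogeneous, and we give a direct argument.
\end{enumerate}

The paper is organized as follows. Section 2 contains the functional analysis. In section 3 we introduce a class of filtered sheaves which contains both $\sU(\sL)$ and its pushforward in the elliptic case, and we state the general result, Theorem \ref{general}. As in \cite{Bode}, its proof has a part on global sections (section 4), based on the Cartan--Serre argument, and a part on localization (section 5). The difference is that our Banach completions are adapted to the elliptic operators instead of a Lie lattice. Section 6 proves the equivalences in Theorem \ref{criterion}, and section 7 gives examples.

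\subsection*{Notation}
We write $R$ for the valuation ring of $K$ and fix $\pi\in R$ with $0<|\pi|<1$. Modules are left modules. An affine formal model of an affinoid algebra $A$ is the image of $R\langle z\rangle$ under a surjection $K\langle z\rangle\to A$, where $z=(z_1,\dots,z_l)$. The completion of a $K$-vector space along a spanning $R$-submodule $\mathcal V$ is $\widehat{\mathcal V}\otimes_RK$. Two such submodules are commensurable if each contains a nonzero multiple of the other. For a Banach space $M$, the space $M\langle t\rangle$ consists of the series $\sum t^im_i$ with $m_i\to0$. \v{C}ech complexes are alternating.

\section{Background}
\subsection{Fr\'echet--Stein algebras and sheaves}
We use the following facts from \cite[sections 2, 3]{ST}. A finitely generated module over a Noetherian Banach algebra has a unique Banach module topology, and all its submodules are closed. A Fr\'echet--Stein algebra is a limit $B=\varprojlim B_n$ of Noetherian Banach algebras along flat maps with dense image. The maps $B\to B_n$ are then flat. A module $M=\varprojlim M_n$ is coadmissible if each $M_n$ is finitely generated over $B_n$ and $B_n\otimes_{B_{n+1}}M_{n+1}\cong M_n$. In that case $M_n=B_n\otimes_BM$ and $\varprojlim^1M_n=0$. Coadmissibility does not depend on the presentation of $B$.

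Following \cite[section 3.2]{Bode}, a sheaf of algebras $\cF$ is a \textbf{full Fr\'echet--Stein sheaf} if every affinoid open $V$ carries an increasing sequence of sites $V_n$ and a compatible system of sheaves of algebras $\cF_n$ on them such that:
\begin{enumerate}[(i)]
\item each affinoid subdomain $W$ of $V$, and each finite affinoid covering of $W$, belongs to $V_n$ for large $n$;
\item $\cF(W)=\varprojlim\cF_n(W)$ is a Fr\'echet--Stein presentation;
\item the restriction maps of $\cF_n$ are flat on the right, and $\cF_n$ has no higher \v{C}ech cohomology on coverings in $V_n$.
\end{enumerate}
For a coadmissible $\cF(V)$-module $M$ put $(\Loc M)(W)=\varprojlim\cF_n(W)\otimes_{\cF(V)}M$. We call an $\cF$-module $\cM$ \textbf{coadmissible} if $\cM|_V$ has this form for every affinoid open $V$. In the setting of \cite{Bode} it is equivalent to ask this on one admissible covering, by \cite[Theorem 8.4]{AW} and \cite[Theorem 4.17]{Compl}.

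\subsection{Almost commutative Banach algebras}
\begin{definition}
A Banach $K$-algebra $B$ is \textbf{almost commutative} if it has an open bounded $R$-subalgebra $\cB$, called a \textbf{model}, such that $\cB/\pi\cB$ is a commutative $R$-algebra of finite type.
\end{definition}

Fix such a pair $B\supseteq\cB$. The next lemma is known, compare \cite[section 2.1]{Six}.

\begin{lemma}\label{noeth}
If $N$ is a submodule of a finitely generated $\cB/\pi^a\cB$-module, then $\pi N$ lies in a finitely generated submodule of $N$. The algebra $B$ is left and right Noetherian.
\end{lemma}
\begin{proof}
If $K$ is discretely valued, then $\cB/\pi^a\cB$ is Noetherian. Otherwise, \cite[Satz 5.1]{Kiehl} says that algebras of finite type over $R/\pi$ are almost Noetherian. This is the first assertion for $a=1$, with $\pi N$ replaced by $\epsilon N$ for an arbitrary $\epsilon$ in the maximal ideal of $R$. That stronger property passes to extensions of modules, so it holds for every $a$.

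Let $I$ be a left ideal of $B$ and $\mathcal I=I\cap\cB$. Since $\mathcal I/\pi^2\mathcal I\subseteq\cB/\pi^2\cB$, there are finitely many $g_i\in\mathcal I$ with $\pi\mathcal I\subseteq\sum\cB g_i+\pi^2\mathcal I$. Successive approximation gives $\pi\mathcal I\subseteq\sum\cB g_i$. Right ideals are treated in the same way.
\end{proof}

A complex $C^\bullet$ of Banach $B$-modules with finitely generated cohomology is \textbf{strict}, meaning that its differentials have closed image. Indeed, there is a surjection $B^s\oplus C^{j-1}\to Z^j$ onto the cocycles. It is open, and the preimage of $dC^{j-1}$ is the closed subspace $N\oplus C^{j-1}$ for some submodule $N\subseteq B^s$.

Call a continuous map $\alpha:E'\to E$ of Banach $B$-modules \textbf{compact} if, for every bounded $S\subseteq E'$ and every open $\cB$-submodule $E_0\subseteq E$, the image of $\alpha(S)$ in $E/E_0$ lies in a finitely generated $\cB$-module. Here is the form of the Cartan--Serre argument \cite{Kiehl} that we need.

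\begin{proposition}\label{CS}
Let $\alpha:C'^\bullet\to C^\bullet$ be a morphism of complexes of Banach $B$-modules which is compact in each degree and surjective on cohomology. Then each $\rH^j(C^\bullet)$ is finitely generated over $B$.
\end{proposition}
\begin{proof}
Choose open bounded $\cB$-submodules $\cC^i\subseteq C^i$ and $\cC'^j\subseteq C'^j$. Let $\cZ$ and $\cZ'$ be the cocycles in $\cC^j$ and $\cC'^j$. The open mapping theorem gives $c$ with $\pi^c\cZ\subseteq\alpha(\cZ')+d\cC^{j-1}$. Apply Lemma \ref{noeth} to the image of $\alpha(\cZ')$ in $C^j/\pi^{c+2}\cC^j$. We get finitely many cocycles $z_i$ with $\pi\alpha(\cZ')\subseteq\sum\cB z_i+\pi^{c+2}\cZ$. Hence
\[
\pi^{c+1}\cZ\subseteq\sum\cB z_i+d\cC^{j-1}+\pi^{c+2}\cZ .
\]
Successive approximation removes the last summand.
\end{proof}

\subsection{Elementary localizations}
Both restriction to a subdomain and change of level will be reduced to the following operation.

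\begin{definition}
Let $x\in B$. Let either $u=1-xt$, or $u=t-x$ with $[x,\cB]\subseteq\cB$ for some model $\cB$. A continuous homomorphism $B\to B'$ of almost commutative Banach algebras is an \textbf{elementary localization at $u$} if the substitution $\sum t^ib_i\mapsto\sum x^{-i}b_i$, respectively $\sum t^ib_i\mapsto\sum x^ib_i$, is defined and identifies $B'$ with the quotient of $B\langle t\rangle$ by the closure of $uB\langle t\rangle$.
\end{definition}

This is an identification of right $B$-modules. As $B\langle t\rangle$ is almost commutative, the right ideal $uB\langle t\rangle$ is already closed. The following argument is adapted from \cite[section 4]{AW}.

\begin{lemma}\label{elem}
Let $B\to B'$ be an elementary localization at $u$. For every finitely generated $B$-module $M$ the sequence
\[
0\to M\langle t\rangle\xrightarrow{\ u\ }M\langle t\rangle\to B'\otimes_BM\to0
\]
is exact. In particular, $B'$ is a flat right $B$-module.
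\end{lemma}
\begin{proof}
The functor $M\mapsto M\langle t\rangle$ preserves strict exact sequences. A finite presentation therefore gives $B\langle t\rangle\otimes_BM=M\langle t\rangle$, and only the injectivity of $u$ needs proof. It is clear for $u=1-xt$.

Suppose $(t-x)\sum t^im_i=0$, so that $xm_0=0$ and $xm_{i+1}=m_i$. The closed submodule $N=\sum_iBm_i$ is generated by $m_0,\dots,m_k$ for some $k$. Its open bounded subgroup $\sum_{i\leq k}\cB m_i$ is stable under $x$, because $[x,\cB]\subseteq\cB$. So the powers of $x$ are uniformly bounded on $N$, and $m_i=x^jm_{i+j}\to0$ as $j\to\infty$. Thus $m_i=0$. Flatness follows from the snake lemma.
\end{proof}

\begin{lemma}\label{basechange}
Let $B\to B'$ be an elementary localization at $u$. Let $C^\bullet\to C'^\bullet$ be a morphism from a complex of Banach $B$-modules to a complex of Banach $B'$-modules. Suppose that each $C^j\to C'^j$ is a finite direct sum of maps $M\to E'\otimes_EM$, where $E\to E'$ lies over $B\to B'$ and is an elementary localization at the image of $u$, and $M$ is finitely generated over $E$. If all $\rH^j(C^\bullet)$ are finitely generated over $B$, then
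\[
B'\otimes_B\rH^j(C^\bullet)\cong\rH^j(C'^\bullet).
\]
\end{lemma}
\begin{proof}
Lemma \ref{elem} gives an exact sequence $0\to C^\bullet\langle t\rangle\xrightarrow{u}C^\bullet\langle t\rangle\to C'^\bullet\to0$. As $C^\bullet$ is strict, $\rH^j(C^\bullet\langle t\rangle)=\rH^j(C^\bullet)\langle t\rangle$. By Lemma \ref{elem} again, $u$ is injective on this space with cokernel $B'\otimes_B\rH^j(C^\bullet)$. Now use the long exact sequence.
\end{proof}

\section{Statement of the general theorem}
\subsection{Filtered algebras and their completions}
Let $A$ be an affinoid algebra.

\begin{definition}
A \textbf{filtered algebra of finite type} over $A$ is a $K$-algebra $D$ with an exhaustive algebra filtration $F_0D\subseteq F_1D\subseteq\cdots$ and a $K$-algebra map $A\to F_0D$, such that $\gr D$ is a commutative $A$-algebra of finite type and $F_0D$ is finite over $A$. An \textbf{elliptic system} in $D$ is a tuple $P_1,\dots,P_r\in F_dD$, with $d\geq1$, such that $\gr D$ is a finite module over $A[\sigma_1,\dots,\sigma_r]$, where $\sigma_i\in\gr_dD$ is the class of $P_i$.
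\end{definition}

Elliptic systems exist: lift suitable powers of homogeneous generators of $\gr D$.

Each $F_mD$ is a finite left $A$-module, and so a Banach space. Multiplication $F_lD\times F_mD\to F_{l+m}D$ is continuous. Indeed, right multiplication by a fixed element is $A$-linear. Left multiplication by an element of $F_lD$ is a differential operator of order at most $l$. It thus maps $\mathfrak m^{i+l}F_mD$ into $\mathfrak m^iF_{l+m}D$ for every maximal ideal $\mathfrak m$ of $A$, and has closed graph by Krull's intersection theorem. An $R$-subalgebra of $D$ will be called \textbf{open} if it meets each $F_mD$ in an open set.

Fix an elliptic system $P$ and an affine formal model $\cA\subseteq A$. Choose $Q_0=1,Q_1,\dots,Q_s$, with $Q_l\in F_{d_l}D$ and $d_0=0$, whose classes $\tau_l\in\gr_{d_l}D$ generate $\gr D$ as an $A[\sigma]$-module. After multiplying $Q_1,\dots,Q_s$ by a large power of $\pi$, we have homogeneous relations $\tau_i\tau_j=\sum_lg_{ijl}(\sigma)\tau_l$ in which the polynomials $g_{ijl}$ have coefficients in $\cA$. Put
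\[
P_{i,n}=\pi^{nd}P_i,\qquad Q_{l,n}=\pi^{nd_l}Q_l,
\]
and let $\cD_n\subseteq D$ be the subring generated by these elements and $\cA$. Give $\cA$, $P_{i,n}$, $Q_{l,n}$ the weights $0$, $d$, $d_l$, and let $G_m\cD_n$ be the span of the words of weight at most $m$. We write $P_n^\alpha$ for ordered monomials.

\begin{lemma}\label{lattice}
There is $c\geq0$ such that the following hold for $n>c$.
\begin{enumerate}[(i)]
\item $G_m\cD_n=\sum\cA P_n^\alpha Q_{l,n}=\sum P_n^\alpha\cA Q_{l,n}$, with sums over $d|\alpha|+d_l\leq m$. This is an open bounded subset of $F_mD$.
\item $[\cD_n,\cD_n]\subseteq\pi^{n-c}\cD_n$.
\item Every open subalgebra containing all $P_{i,n}$ contains $\pi^b\cD_n$ for some $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sum $\Lambda_m$ of the $\cA P^\alpha Q_l$ with $d|\alpha|+d_l\leq m$ is open and bounded in $F_mD$. Consider the expressions
\[
[y,y'],\qquad[y,a],\qquad Q_iQ_j-\sum_lg_{ijl}(P)Q_l,
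\]
where $y,y'$ are among the $P_i,Q_l$ and $a\in\cA$. Those of weight $w$ form a bounded subset of $F_{w-1}D$, and only finitely many $w$ occur. So there is one $c$ such that they lie in $\pi^{-c}\Lambda_{w-1}$. Passing to $P_{i,n},Q_{l,n}$ multiplies them by $\pi^{nw}$, which puts them in $\pi^{n-c}G_{w-1}\cD_n$.

This proves (ii). It also shows that $\gr^G\cD_n$ is commutative and is spanned over $\cA[P_n]$ by the $Q_{l,n}$, so (i) follows by induction on $m$. For (iii), choose $b$ such that the subalgebra contains all $\pi^b\cA Q_{l,n}$, and use (i).
\end{proof}

Let $D_n$ be the completion of $D$ along $\cD_n$. By (ii) it is almost commutative for $n>c$. By (iii), for large $n$ it depends only on $D$ and $P$. Every open subalgebra contains the $P_{i,n}$ for large $n$. Hence the \textbf{Fr\'echet completion}
\[
\w{D}=\varprojlim D_n
\]
is the completion of $D$ along all open subalgebras, and it involves no choices. If $D=U_A(L)$ and the $P_i$ generate a Lie lattice $\mathcal L$, then $\cD_n$ is the image of $U_{\cA}(\pi^n\mathcal L)$. We thus recover the usual $\w{U_A(L)}$, see \cite[section 2.1]{Six}.

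\begin{proposition}\label{level}
For $n\geq c+2d$, the map $D_{n+1}\to D_n$ is a composite of elementary localizations at $t-P_{1,n},\dots,t-P_{r,n}$. In particular, $\w{D}$ is a two-sided Fr\'echet--Stein algebra.
\end{proposition}
\begin{proof}
Put $x_i=P_{i,n}\in\pi^{-d}\cD_{n+1}$, and let $\cB_i\subseteq D$ be generated by $\cD_{n+1}$ and $x_1,\dots,x_i$. By Lemma \ref{lattice}.(ii), all commutators of these generators lie in $\pi\cD_{n+1}$. So the completion $B_i$ of $D$ along $\cB_i$ is almost commutative, $[x_i,\cB_{i-1}]\subseteq\cB_{i-1}$, and $\cB_i=\sum_lx_i^l\cB_{i-1}$.

The substitution $D[t]\to D$, $\sum t^lb_l\mapsto\sum x_i^lb_l$, has kernel $(t-x_i)D[t]$ and maps $\cB_{i-1}[t]$ onto $\cB_i$. On completing, we see that $B_{i-1}\to B_i$ is an elementary localization. By Lemma \ref{lattice}.(iii), $\cB_r$ and $\cD_n$ are commensurable, so $B_r=D_n$. Flatness follows from Lemma \ref{elem}, applied also to the opposite algebra, and $D$ is dense in every $D_n$.
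\end{proof}

Suppose that a filtered homomorphism $D\to D'$, lying over a map of affinoid algebras, carries $P$ to an elliptic system. By Lemma \ref{lattice}.(iii) it induces maps $D_n\to D'_n$ for large $n$. The formula for $\cB_i$ shows that it also induces maps between the intermediate algebras $B_i$.

\subsection{Filtered sheaves}
A \textbf{filtered sheaf of finite type} is a filtered sheaf of $K$-algebras $\sU$ with a $K$-algebra map $\cO\to F_0\sU$, such that each $F_m\sU$ is a coherent left $\cO$-module and $\sU(V)$ is a filtered algebra of finite type over $\cO(V)$ for each affinoid open $V$. An elliptic system in $\sU(V)$ restricts to one in $\sU(W)$ for each affinoid subdomain $W$. We write $\sU_n(W)$ for the resulting Banach completions, which are defined for $n$ large in terms of $W$.

\begin{theorem}\label{full}
The rule $V\mapsto\w{\sU(V)}$ defines a full Fr\'echet--Stein sheaf $\w{\sU}$. Given a finite affinoid covering of an affinoid open $V$, the augmented \v{C}ech complex of $W\mapsto\sU_n(W)\otimes_{\sU_n(V)}M$ is exact for all large $n$ and all finitely generated $\sU_n(V)$-modules $M$.
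\end{theorem}
\begin{proof}
Let $V=\Sp A$ and $D=\sU(V)$, and consider only $n\geq c+2d$. For an affinoid subdomain $W$ put $\cF_n(W)=\cO(W)\hot_AD_n$. This is the completion of $\sU(W)$ along $\cC\cD_n$, for any affine formal model $\cC$ of $\cO(W)$ containing the image of $\cA$.

\emph{Step A: the algebra structure.} Call $\cC$ \emph{$n$-stable} if $[\cC,\cD_n]\subseteq\pi^{d+1}\cC\cD_n$, and call $W$ $n$-stable if it has such a model. Then $\cC\cD_n$ is a ring and $\cF_n(W)$ is almost commutative. Lemma \ref{lattice} applies to $\sU(W)$ with the same $P_i$ and $Q_l$. It shows that for large $n$ any given $\cC$ is $n$-stable and $\cF_n(W)=\sU_n(W)$.

Let $\cC,\cC'$ be $n$-stable models for $W,W'$. Then the image of $\cC\hot_{\cA}\cC'$ is an $n$-stable model for $W\cap W'$: the condition holds on $\cC\cC'$ by the Leibniz rule, and on its closure by continuity. If $W$ is both $n$-stable and $(n+1)$-stable, the proof of Proposition \ref{level} applies to $\cC\cD_{n+1}$, because $[P_{i,n},\cC]\subseteq\pi\cC\cD_{n+1}$ for an $(n+1)$-stable $\cC$. So $\cF_{n+1}(W)\to\cF_n(W)$ is flat.

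\emph{Step B: transversality.} We use the point of view of \cite{BK}. Let $W\subseteq W'$ and let $M$ be a Banach $\cO(W')$-module. Choose a resolution $E_\bullet\to M$ by topologically free Banach modules. Call $M$ \emph{transversal to $W$} if $\cO(W)\hot E_\bullet\to\cO(W)\hot M$ is again a resolution, where the tensor products are over $\cO(W')$. As topologically free modules are projective, this does not depend on $E_\bullet$, and $\cO(W)\hot-$ is exact on short exact sequences of transversal modules. The notion is clearly transitive along chains of subdomains.

Suppose $W=\bigcup W_i$ is a finite affinoid covering and $M$ is transversal to all intersections of the $W_i$. By Tate's acyclicity theorem and a double complex, $\cO(W)\hot E_\bullet$ is quasi-isomorphic to the \v{C}ech complex of $\cO\hot M$. The first lives in cohomological degrees $\leq0$ and the second in degrees $\geq0$, so both have cohomology only in degree $0$. That group injects continuously into a Banach space, so it is Hausdorff and equals $\cO(W)\hot M$. Hence $M$ is transversal to $W$ and the augmented \v{C}ech complex is exact.

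\emph{Step C: the sites.} Call $W$ \emph{$n$-good} if it is $n$-stable and, for each $n$-stable $W'$, each finitely generated $\cF_n(W')$-module $M$ is transversal to $W\cap W'$. A finite presentation shows that
\[
\cO(W\cap W')\hot_{\cO(W')}M=\cF_n(W\cap W')\otimes_{\cF_n(W')}M .
\]
By transitivity, an intersection of two $n$-good subdomains is $n$-good. Let $V_n$ consist of the subdomains that are $m$-good for all $m\geq n$, with all finite coverings. Step B gives flatness of restrictions and \v{C}ech exactness on $V_n$. It remains to show that each $W$ is $n$-good for large $n$.

Let $W$ be rational. There is a chain $V=W_0\supseteq\dots\supseteq W_l=W$ with $W_i=W_{i-1}(x_i)$ or $W_{i-1}(x_i^{-1})$: first bound the denominator from below, and then bound the quotients one at a time. Fix models $\cC_i$ of $\cO(W_i)$. For large $n$ they are $n$-stable, and $[x_i,\cD_n]\subseteq\cC_{i-1}\cD_n$ by Lemma \ref{lattice}.(ii). These conditions persist after intersecting with any $n$-stable $W'$.

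Write $C=\cO(W_{i-1}\cap W')$ and $C'=\cO(W_i\cap W')=C\langle t\rangle/(u)$, with $u=t-x_i$ or $1-x_it$. Then $\cF_n(W_{i-1}\cap W')\to\cF_n(W_i\cap W')$ is an elementary localization at $u$. If $E_\bullet$ is a topologically free $C$-resolution of a finitely generated module $M$ over the first algebra, the sequence
\[
0\to E_\bullet\langle t\rangle\xrightarrow{\ u\ }E_\bullet\langle t\rangle\to C'\hot_CE_\bullet\to0
\]
is exact. Since $E_\bullet\langle t\rangle$ resolves $M\langle t\rangle$, Lemma \ref{elem} shows that $M$ is transversal to $W_i\cap W'$. So $W$ is $n$-good. A general $W$ is a finite union of rational subdomains by the Gerritzen--Grauert theorem, and Step B applies.
\end{proof}

Since $\varprojlim^1$ vanishes on coadmissible systems, we may pass to the limit in these \v{C}ech complexes. Thus $\Loc M$ is a sheaf, and coadmissible $\w{\sU}$-modules have no higher cohomology on affinoids.

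\subsection{Proper morphisms}
Let $f:X\to Y$ be proper and let $\sU$ be a filtered sheaf of finite type on $X$.

\begin{definition}
We call $\sU$ \textbf{$f$-elliptic} if for each affinoid open $W\subseteq Y$ there are $d\geq1$ and $P_1,\dots,P_r\in\Gamma(f^{-1}W,F_d\sU)$ that restrict to an elliptic system on each affinoid open of $f^{-1}W$.
\end{definition}

For $\sU(\sL)$ this is the notion of the introduction, by the Nullstellensatz. The condition can be checked on an admissible covering of $Y$. Indeed, finitely many local systems can be given the same degree $d$ by taking powers. As $f_*F_d\sU$ is coherent, generators of $\Gamma(f^{-1}W,F_d\sU)$ then form an elliptic system.

\begin{lemma}\label{push}
If $\sU$ is $f$-elliptic, then $f_*\sU$ is a filtered sheaf of finite type, and the $P_i$ form an elliptic system in $\sU(f^{-1}W)$.
\end{lemma}
\begin{proof}
Each $f_*F_m\sU$ is coherent by Kiehl's theorem. Assume $Y=W=\Sp A$. For $0\leq e<d$, the finite graded $\cO_X[\sigma]$-module $\bigoplus_m\gr_{md+e}\sU$ defines a coherent sheaf on $X\times\bP^{r-1}$. Its direct image $\cG$ on $Y\times\bP^{r-1}$ is coherent. By GAGA and Serre's theorems, $\Gamma(X,\gr_{md+e}\sU)=\Gamma(\cG(m))$ for large $m$, and the sum of these spaces is finite over $A[\sigma]$. Hence $\Gamma(X,\gr\sU)$ is finite over $A[\sigma]$, and so is its submodule $\gr(\sU(X))$.
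\end{proof}

\begin{theorem}\label{general}
Suppose that $\sU$ is $f$-elliptic. Then $\w{f_*\sU}\to f_*\w{\sU}$ is an isomorphism, so that $f_*\w{\sU}$ is a full Fr\'echet--Stein sheaf. For each coadmissible $\w{\sU}$-module $\cM$, all $\rR^jf_*\cM$ are coadmissible over $f_*\w{\sU}$.
\end{theorem}

\section{Global sections}
Let $Y=\Sp A$, put $D=\sU(X)$, and fix a global elliptic system $P$. By \cite[section 4]{Temkin}, $f$ is proper in the sense of Berkovich. Hence $X$ has finite affinoid coverings $\fV=(V_i)$ and $\fV'=(V'_i)$ with $V_i$ relatively compact in $V'_i$ over $Y$. The intersections $V_I\subseteq V'_I$ are then relatively compact as well.

Each argument below involves finitely many affinoids $V$, and we take $n$ large for all of them. Put $\cM_n(V)=\sU_n(V)\otimes_{\w{\sU}(V)}\cM(V)$. This is a Banach $D_n$-module.

\begin{lemma}\label{finite}
The $D_n$-module $\check\rH^j(\fV,\cM_n)$ is finitely generated for every $j$.
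\end{lemma}
\begin{proof}
By Theorem \ref{full} and the double complex with terms $\cM_n(V'_I\cap V_J)$, the restriction $\check C^\bullet(\fV',\cM_n)\to\check C^\bullet(\fV,\cM_n)$ is a quasi-isomorphism. By Proposition \ref{CS} it suffices to show that it is compact.

Relative compactness provides a surjection $A\langle z\rangle\to\cO(V'_I)$ such that the $z_i$ are topologically nilpotent on $V_I$. Apply Lemma \ref{lattice}.(i) to $\sU(V'_I)$, with the image of $\cA\langle z\rangle$ as model. It yields a finite set $S\subseteq\cM_n(V'_I)$ such that the closed $R$-span of the elements
\[
P_n^\alpha\,a\,z^\gamma s\qquad(a\in\cA,\ s\in S)
\]
is open. Now $P_n^\alpha a\in\cD_n$, while $z^\gamma s\to0$ in $\cM_n(V_I)$ as $|\gamma|\to\infty$. This proves compactness.
\end{proof}

\begin{proposition}\label{coad}
We have $\rH^j(X,\cM)=\varprojlim\check\rH^j(\fV,\cM_n)$, and this presents $\rH^j(X,\cM)$ as a coadmissible $\w{D}$-module.
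\end{proposition}
\begin{proof}
By Proposition \ref{level}, the maps $D_{n+1}\to D_n$ and $\sU_{n+1}(V_I)\to\sU_n(V_I)$ factor compatibly into elementary localizations at the same elements. Starting from Lemma \ref{finite} and applying Lemma \ref{basechange} $r$ times, we get
\[
D_n\otimes_{D_{n+1}}\check\rH^j(\fV,\cM_{n+1})\cong\check\rH^j(\fV,\cM_n).
\]
So $\varprojlim^1$ vanishes on the cohomology of the complexes $\check C^\bullet(\fV,\cM_n)$ as well as on their terms. Cohomology therefore commutes with the limit. The limit complex $\check C^\bullet(\fV,\cM)$ computes $\rH^j(X,\cM)$.
\end{proof}

\begin{proposition}\label{sections}
The map $\w{D}\to\w{\sU}(X)$ is an isomorphism.
\end{proposition}
\begin{proof}
Consider the Rees sheaf $\sU^+=\bigoplus_m(F_m\sU)h^m$, filtered so that $(F_i\sU)h^m$ has degree at most $i+m$. Its associated graded is $(\gr\sU)[h]$ with the degrees on $\gr\sU$ doubled. It is thus $f$-elliptic, with the system $h^{2d},P_1h^d,\dots,P_rh^d$ of degree $2d$.

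Let $E$ be $D$ or one of the $\sU(V_I)$. Let $\cE_n\subseteq E$ be the subring of Lemma \ref{lattice} and $E^+$ the Rees algebra of $E$. Put $s=\pi^nh$, so that the rescaled elliptic system is $s^{2d},P_{i,n}s^d$. The open subalgebra $\bigoplus_m(G_m\cE_n)s^m$ contains this system. By Lemma \ref{lattice}.(i) it is spanned by monomials in the system times a bounded subset of one filtered piece. By Lemma \ref{lattice}.(iii) it therefore defines the completion $E_n^+$. So $E_n^+$ consists of the series $\sum e_ms^m$ with $e_m\in F_mE$ tending to zero relative to the lattices $G_m\cE_n$.

Setting $s=1$ maps this subalgebra onto $\cE_n$, and has kernel $(1-s)E^+$ on $E^+$. As ideals of $E_n^+$ are closed, we obtain an exact sequence
\begin{equation}\label{rees}
0\to E_n^+\xrightarrow{\,1-s\,}E_n^+\to E_n\to0 .
\end{equation}

By Lemma \ref{finite} for $\sU^+$, the complex $\check C^\bullet(\fV,\sU_n^+)$ has finitely generated cohomology $H^j$ over $D_n^+$, so it is strict. Its differential acts on each coefficient separately. As the coboundaries are closed, a cocycle is a coboundary as soon as all its coefficients are. Hence
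\[
H^j\subseteq\prod_m\rH^j(X,F_m\sU)s^m .
\]
It follows that $1-s$ is injective on $H^1$. Moreover $D_n^+\to H^0$ is injective, and its image is dense because it contains all truncations. The image is a submodule, hence closed, so $H^0=D_n^+$. The long exact sequence of \eqref{rees} now gives $\check\rH^0(\fV,\sU_n)=D_n^+/(1-s)=D_n$. Pass to the limit.
\end{proof}

\section{Localization}
We keep the notation of section 4. Its results apply over every affinoid subdomain of $Y$.

\begin{proof}[Proof of Theorem \ref{general}]
Proposition \ref{sections} gives $\w{f_*\sU}\cong f_*\w{\sU}$. This is a full Fr\'echet--Stein sheaf by Lemma \ref{push} and Theorem \ref{full}.

Let $W=Y(x)$ or $Y(x^{-1})$, and put $D'=\sU(f^{-1}W)$. By Step C in the proof of Theorem \ref{full}, for large $n$ the maps $D_n\to D'_n$ and $\sU_n(V_I)\to\sU_n(V_I\cap f^{-1}W)$ are elementary localizations at the same element. Lemmas \ref{finite} and \ref{basechange} give
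\[
D'_n\otimes_{D_n}\check\rH^j(\fV,\cM_n)\cong\check\rH^j(\fV\cap f^{-1}W,\cM_n).
\]
By Proposition \ref{coad}, the limit of these maps is an isomorphism
\[
\big(\Loc\rH^j(X,\cM)\big)(W)\cong\rH^j(f^{-1}W,\cM).
\]
By iteration the same holds for each rational subdomain $W$. Rational subdomains form a basis of the topology, and $\rR^jf_*\cM$ is the sheaf associated with the right-hand side. So $\rR^jf_*\cM\cong\Loc\rH^j(X,\cM)$. For general $Y$, apply this over each affinoid open.
\end{proof}

\section{Geometric interpretation}
\subsection{Necessity of ellipticity}
\begin{proposition}\label{converse}
Conditions (a) and (b) of Theorem \ref{criterion} are equivalent.
\end{proposition}
\begin{proof}
Write $\sU=\sU(\sL)$. We regard $\sU(\sL_h)$ as generated by functions and the elements $hv$, $v\in\sL$. If $P_1,\dots,P_r$ is an elliptic system of degree $d$ for $\sL$, then the $h^dP_i$ form one for $\sL_h$. So (a) implies (b) by Theorem \ref{general}.

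Assume (b), with $Y$ affinoid. Then $B=\Gamma(X\times\bB,\w{\sU(\sL_h)})$ is a Fr\'echet--Stein algebra. In a local basis $v_i$ of $\sL$, an element $b\in B$ is a series $\sum a_\alpha(h)(hv)^\alpha$. Collecting powers of $h$ gives an expansion $\sum b_mh^m$ that is independent of the basis, with $b_m\in\Gamma(X,F_m\sU)$.

Fix $x\in X$ and let $S$ be the symmetric algebra of the fibre of $\sL$ at $x$. Let $I\subseteq S$ be generated by the images of $\Gamma(X,F_m\sU)\to S_m$ for all $m\geq1$. The algebra $S/I$ is a quotient of $\sU(\sL_h)$ supported at $(x,0)$. Extension of scalars to $\w{\sU(\sL_h)}$ turns it into a coadmissible module, whose global sections form the ring $E$ of analytic functions on $\operatorname{Spec}(S/I)$. By (b), $E$ is coadmissible over $B$.

An element $b$ acts on $E$ as the sum of the symbols of the $b_m$ at $x$, which is $b_0(x)$. So $B$ acts through a finite field extension $K'$ of $K$, and $E$ is a direct sum of copies of $K'$. As $E\neq0$, some $B_n\otimes_BK'$ is nonzero. Since $B_n\otimes_BE$ is finitely generated, the number of copies is finite. Thus $S/I$ is finite-dimensional.

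So finitely many global symbols have no common zero over $x$ other than the origin. The same is then true on a Zariski open neighbourhood of $x$. Finitely many such neighbourhoods cover $X$, and taking powers makes the degrees equal.
\end{proof}

\subsection{The orbifold of a semiample tangent sheaf}
The rest of this section proves the following result.

\begin{theorem}\label{lift}
Let $X$ be smooth, and proper over an affinoid $Y$. If $\cT_X$ is $f$-semiample, then $\Gamma(X,F_j\cD_X)\to\Gamma(X,\Sym^j\cT_X)$ is surjective for every $j$.
\end{theorem}

Coherent cohomology commutes with extension of the ground field. We may therefore assume that $K$ is algebraically closed and that $X$ is connected. From now on $n\geq1$ denotes the dimension of $X$, and `general' refers to a dense Zariski open subset. Semiampleness gives a map $\sigma:T^*X\to\bA^r$, homogeneous of degree $d$, such that $T^*X\to X\times\bA^r$ is finite. Hence $\mu=(f,\sigma):T^*X\to Y\times\bA^r$ is proper.

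The Hodge--de Rham spectral sequence of a smooth proper rigid space over $K$ degenerates \cite[Theorem 13.3]{BMS}, so its global $1$-forms are closed. Applying this to the Liouville form, we see that \emph{every smooth proper subspace of $T^*X$ is isotropic}.

For a linear map $\ell:\bA^r\to\bA^n$, the resultant $\Res(\ell\sigma)$ is a section of $(\det\cT_X)^{\otimes d^n}$. It is nonzero at $x$ exactly when $\ker\ell$ meets the cone $\sigma(T_x^*X)$ only in $0$. Finitely many of these sections have no common zero, so they define a map $X\to Y\times\bP^b$. (For projective varieties, semiampleness of the determinant is due to Fujiwara \cite{Fuj}.) Let $\psi:X\to\overline X$ be the first map in its Stein factorization. Then $\overline X$ is normal and finite over $Y\times\bP^b$.

\begin{lemma}\label{charts}
There are finitely many \'etale maps $W\to\overline X$, jointly surjective, and torsors $X^\sharp\to X\times_{\overline X}W$ under finite groups $\Gamma$, such that $\cT_{X^\sharp}$ is free. If $X^\sharp\xrightarrow{q}W^\sharp\to W$ is the Stein factorization, then $W^\sharp$ and $q$ are smooth.
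\end{lemma}
\begin{proof}
Let $H$ be the affine variety of $n$-tuples of forms of degree $d$ in $n$ variables with nonzero resultant. Such a tuple is a finite map $\bA^n\to\bA^n$, so its stabilizer under change of variables is finite. Hence all $\GL_n$-orbits in $H$ are closed. By Luna's slice theorem \cite{Luna}, \'etale locally on $H/\!/\GL_n$ we have $H=\GL_n\times^\Gamma\Sigma$ with $\Gamma$ finite.

Over the locus $\Res(\ell\sigma)\neq0$, the frame bundle of $\cT_X$ maps equivariantly to $H$. The induced map from this locus to the affine variety $H/\!/\GL_n$ factors through $\psi$. Pull back Luna's covering to obtain the $W$. Over $W$ the frame bundle maps equivariantly to $\GL_n/\Gamma$, and we let $X^\sharp$ be the fibre over the base point.

A basis $v_1,\dots,v_n$ of $\cT_{X^\sharp}$ acts by derivations on $q_*\cO_{X^\sharp}=\cO_{W^\sharp}$. Taking $\nabla_{v_i}$ to be the Lie derivative along $v_i$ defines connections on the source and target of $q^*\Omega_{W^\sharp}\to\Omega_{X^\sharp}$, and this map is horizontal. In characteristic zero a coherent sheaf with a connection on a smooth space is locally free. So $\Omega_{W^\sharp}$ has locally constant rank, and the reduced space $W^\sharp$ is smooth. Likewise $dq$ has locally constant rank, so $q$ is smooth by generic smoothness.
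\end{proof}

The same argument, applied to $X_1^\sharp\times_XX_2^\sharp$, gives a space \'etale over both $W_1^\sharp$ and $W_2^\sharp$. Since $W=W^\sharp/\Gamma$, the pairs $(W^\sharp,\Gamma)$ are the charts of an orbifold $\cX$, that is, a smooth Deligne--Mumford stack, with coarse space $\overline X$. The map $X\to\cX$ is smooth and proper with connected fibres. Bundles and forms on $\cX$ are compatible families on the charts.

We use two standard facts about differential forms.
\begin{enumerate}
\item[(F1)] Let $T'\to T$ be proper, surjective and generically finite, with $T'$ normal and $T$ smooth. A meromorphic form on $T$ is regular if its pullback is regular on the smooth locus of $T'$. This is checked in codimension one, where a pole remains a pole under a substitution $z=u^e$.
\item[(F2)] A form on an orbifold pulls back to a regular form along any map from a smooth space $T$ to the coarse space. To see this, pull it back to the normalized fibre product of $T$ with a chart, descend by $\Gamma$-invariance, and apply (F1).
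\end{enumerate}

The sheaves $q_*\cT_{X^\sharp}$ define a Lie algebroid $L$ on $\cX$ whose pullback to $X$ is $\cT_X$. It sits in an exact sequence
\[
0\to\fk\to L\to\cT_{\cX}\to0,
\]
where $\fk$ pulls back to the relative tangent sheaf of $q$. The fibres of $q$ are proper with free tangent sheaf. Their global $1$-forms are closed, so their global vector fields commute. Thus $\fk$ is abelian, and the adjoint action of $L$ gives a connection on $\fk$.

A power of $\det\fk$ descends to $\overline X$. By (F2), its pullback to any smooth complete curve has a connection, and hence degree zero. Since $(\det L)^{\otimes d^n}$ is the pullback of $\cO_{\bP^b}(1)$, we conclude that
\begin{equation}\label{degrees}
\deg_C\det\fk=0\quad\text{and}\quad\deg_C\det\cT_{\cX}>0
\end{equation}
for every complete curve $C\subseteq\overline X$.

\subsection{Generic finiteness}
The map $\mu$ factors through the total space $L^*$ of the dual of $L$, which contains $T^*\cX$.

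\begin{proposition}\label{big}
The restriction of $\mu$ to $T^*\cX$ is generically finite onto its image.
\end{proposition}
\begin{proof}
Let $m=\dim\cX$, let $\omega$ be the symplectic form of $T^*\cX$, and let $N$ be the coarse space of $T^*\cX$. Let $\nu:N\to Z$ be the first map in the Stein factorization of $\mu$. A general fibre $F$ is a connected smooth orbifold, finite over $\bP^b$. It is isotropic, because its preimage in $T^*X$ is smooth and proper. Suppose that $k=\dim F>0$.

\emph{Step A: a second $2$-form.} We use traces of forms, as in Mumford's work on zero-cycles \cite{Mum}. Let $N'\subseteq N$ be the preimage of a general linear subspace of codimension $k$ in $\bP^b$. It is stable under scaling of covectors. By Bertini's theorem, over a dense Zariski open subset of $Z$ it is finite \'etale of some degree $e\geq1$ and lies in the locus over which the charts are \'etale. Put
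\[
\omega'=\tfrac1e\,\nu^*\,\mathrm{Tr}_{N'/Z}(\omega|_{N'}).
\]

We claim that this meromorphic form is regular on $T^*\cX$. A suitable component $\widetilde Z$ of the $e$-fold fibre product of $N'$ over $Z$ is proper, surjective and generically finite over $Z$, and its projections $s_i:\widetilde Z\to N'$ are the $e$ branches of $N'$. Take the fibre product of $\widetilde Z$ with a chart of $T^*\cX$ over $Z$, and normalize the dominant components. There $\omega'$ pulls back to $\frac1e\sum s_i^*\omega$, which is regular on the smooth locus by (F2). The claim follows from (F1).

Like $\omega$, the form $\omega'$ has weight one under scaling. In local coordinates with $\omega=\sum d\xi_i\wedge dx_i$ it must therefore have the shape
\[
\omega'=\sum a_{ij}(x)\,d\xi_i\wedge dx_j+\sum b_{ij}(x,\xi)\,dx_i\wedge dx_j .
\]
Define $J$ by $\omega'(v,w)=\omega(Jv,w)$. Then $J$ is block triangular, with diagonal blocks $a=(a_{ij})$ and its transpose. If $\rho:T^*\cX\to\cX$ is the projection, we have $d\rho\circ J=a\circ d\rho$. In particular $a$ is an endomorphism of $\cT_{\cX}$.

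\emph{Step B: its eigenvalues.} Work at a general point $\xi$, lying on the fibre $F$ and over $x\in\cX$. We have $T_F\subseteq T_F^\perp$. As $\omega'$ is pulled back from $Z$, the map $J$ kills $T_F$ and has image in $T_F^\perp$.

The bundle $T_F^\perp$ is spanned by the Hamiltonian fields $H_g$ of functions $g$ defined near the point $\nu(F)$. The Poisson bracket of two such functions is constant on $F$. Hence $d\nu(H_g)$ is constant along $F$. At each point of $N'\cap F$, the lift of this vector to $N'$ thus differs from $H_g$ by an element of $T_F$. Since $T_F$ is orthogonal to $T_F^\perp$, every branch contributes the same value to the trace, and
\[
\omega'(H_g,H_{g'})=\omega(H_g,H_{g'}).
\]
So $J$ is the identity on $T_F^\perp/T_F$, and its characteristic polynomial is $T^{2k}(T-1)^{2m-2k}$. That of $a_x$ is therefore $T^k(T-1)^{m-k}$, and $\dim\ker a_x\leq k$.

On the other hand $d\rho(T_\xi F)\subseteq\ker a_x$. This subspace has dimension $k$, because $F\to\overline X$ is finite and $\xi$ is general. We conclude that
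\[
d\rho(T_\xi F)=\ker a_x ,
\]
which depends only on $x$.

\emph{Step C: the contradiction.} Fix a general $x$. For general $\xi\in T_x^*\cX$, the image in $\overline X$ of the fibre through $\xi$ is an irreducible projective variety of dimension $k$. It contains a germ at $x$ of a $k$-dimensional integral manifold of the rank $k$ distribution $\ker a$. There is at most one such germ, so this variety $X'$ does not depend on $\xi$.

Consequently $\sigma(T_x^*\cX)\subseteq\sigma(T_{x'}^*\cX)$ for all $x'\in X'$. Both are irreducible closed cones of dimension $m$, so they are equal. Choose $\ell:\bA^r\to\bA^m$ whose kernel meets this cone only in $0$. The resultant of $\ell\sigma|_{T^*\cX}$ is a section of $(\det\cT_{\cX})^{\otimes d^m}$ with no zero on $X'$. As $\dim X'>0$, this contradicts \eqref{degrees}.
\end{proof}

\begin{corollary}\label{bigL}
The map $\mu:L^*\to Y\times\bA^r$ is generically finite onto its image.
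\end{corollary}
\begin{proof}
Let $\cG$ be the relative tangent bundle of the smooth proper map $T^*X\to L^*$. It is isotropic and killed by $d\mu$. Let $M_0\subseteq T^*X$ be the preimage of $T^*\cX$. The symplectic form restricts on $M_0$ to the pullback of that of $T^*\cX$. So $T_{M_0}\subseteq\cG^\perp|_{M_0}$, and equality holds by comparing ranks.

By Proposition \ref{big}, $d\mu$ is injective on $\cG^\perp/\cG$ at a general point of $M_0$. This is a Zariski open condition, so it holds at a general point of $T^*X$. There $\ker d\mu$ is tangent to a smooth proper fibre and is therefore isotropic. As it contains $\cG$, it lies in $\cG^\perp$. Hence $\ker d\mu=\cG$.
\end{proof}

\subsection{Lifting symbols}
We use the following case of Kawamata--Viehweg vanishing, due to Murayama \cite[Theorem A$'$]{Mur}. Let $g:M\to Z$ be a projective surjective morphism of integral rigid spaces in characteristic zero. If $(M,\Delta)$ is a klt pair and $-(K_M+\Delta)$ is $g$-nef and $g$-big, then $\rR^ig_*\cO_M=0$ for $i>0$.

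\begin{proof}[Proof of Theorem \ref{lift}]
Let $M$ be the coarse space of $L^*$, which is the analytic spectrum of $\psi_*\Sym\cT_X$ over $\overline X$. Let $\Delta$ be the branch divisor of the charts, with coefficient $1-1/e$ at a component of ramification index $e$. The pair $(M,\Delta)$ is klt because the charts are smooth \cite[Proposition 5.20]{KM}. On the charts, $K_M+\Delta$ pulls back to the canonical bundle of $L^*$. This is the pullback of $(\det\cT_{\cX})^{-1}\otimes\det L=\det\fk$.

Let $g:M\to Z$ be the first map in the Stein factorization of $\mu$. It is projective, and it is birational by Corollary \ref{bigL}. By \eqref{degrees}, $-(K_M+\Delta)$ is $g$-nef, and every divisor is $g$-big. So $\rR^1g_*\cO_M=0$. The space $Z$ is finite over $Y\times\bA^r$ and hence quasi-Stein, so $\rH^1(M,\cO_M)=0$. Now $\psi_*\Sym^j\cT_X$ is a direct summand of the direct image of $\cO_M$ on $\overline X$. The Leray spectral sequence therefore gives
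\[
\rH^1(\overline X,\psi_*\Sym^j\cT_X)=0\qquad(j\geq0).
\]

Next, the sequence
\[
0\to\psi_*F_{j-1}\cD_X\to\psi_*F_j\cD_X\to\psi_*\Sym^j\cT_X\to0
\]
is exact. This can be checked after the base changes $W\to\overline X$ of Lemma \ref{charts}. There $q_*\Sym^j\cT_{X^\sharp}$ is spanned over $\cO_{W^\sharp}$ by monomials in a basis of vector fields. These lift to operators, and taking $\Gamma$-invariants is exact. By induction $\rH^1(\overline X,\psi_*F_j\cD_X)=0$ for all $j$, so the sequence stays exact on global sections.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{criterion}]
If $\cT_X$ is $f$-semiample, Theorem \ref{lift} shows that $\gr f_*\cD_X=f_*\Sym\cT_X$, and in particular that $\cT_X$ is $f$-elliptic. Elliptic implies semiample by definition. The remaining assertions are Theorem \ref{general} and Proposition \ref{converse}.
\end{proof}

\section{Examples}
\subsubsection*{Example 1: \'Etale quotients}
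Let $X'\to X$ be finite \'etale and surjective, with $\cT_{X'}$ generated by global sections. Given a nonzero covector on $X$, some global vector field on $X'$ is nonzero on all its lifts. The norm of that vector field is a symmetric tensor on $X$ which is nonzero at the covector. So $\cT_X$ is semiample.

Let $E,E'$ be elliptic curves, and let $X$ be the quotient of $E\times E'$ by $(x,y)\mapsto(x+\tau,-y)$, where $\tau\in E(K)$ has order $2$. This bielliptic surface has only one global vector field up to scalars, so Theorem \ref{bode} does not apply. Theorem \ref{main} does, and $\w{\cD}(X)$ is the ring of entire functions in $\partial_x$ and $\partial_y^2$. Replacing $E'$ by the unit disc gives a relative example, namely the elliptic fibration $(x,y)\mapsto y^2$, which has a double fibre.

\subsubsection*{Example 2: Hopf manifolds}
Let $n\geq2$, let $a_1,\dots,a_n$ be positive integers, and let $0<|q|<1$. The quotient $X$ of $\bA^n\setminus\{0\}$ by $(z_i)\mapsto(q^{a_i}z_i)$ is smooth and proper. The operators $z_i^{a_j}\partial_j^{a_i}$ descend to $X$, and their symbols have no common zero outside the zero section. Hence $\w{\cD}(X)$ is a Fr\'echet--Stein algebra, and coadmissible $\w{\cD}_X$-modules have coadmissible cohomology. By Hartogs' theorem, $\w{\cD}(X)$ is the completion of the algebra spanned by the $z^\alpha\partial^\beta$ with $\sum a_i\alpha_i=\sum a_i\beta_i$. For weights $(2,3)$, the global vector fields are spanned by $z_1\partial_1$ and $z_2\partial_2$, and they do not generate $\cT_X$.

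\subsubsection*{Example 3: Ruled surfaces}
Let $N$ be a line bundle of degree zero on an elliptic curve $E$, and let $X$ be the analytification of $\bP(\cO\oplus N)$. The complement $G$ of the two natural sections $C_0,C_\infty$ is a commutative extension of $E$ by $\mathbb G_m$, and it acts on $X$. Let $\partial,\theta$ be a basis of its Lie algebra, with $\theta$ the Euler field. Then $\cT_X=\cO\partial\oplus\cO(C_0+C_\infty)$, which is nef because $C_0$ and $C_\infty$ have self-intersection zero.

\begin{proposition}
The pair $(X\to\Sp K,\cT_X)$ has the proper mapping property if and only if $N$ is torsion, and this holds if and only if $\cT_X$ is semiample.
\end{proposition}
\begin{proof}
If $N$ is torsion, then $X$ has a finite \'etale cover $E'\times\bP^1$ with $E'$ of genus one. So $\cT_X$ is semiample by Example 1. Semiampleness implies the proper mapping property by Theorem \ref{main}.

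Suppose that $N$ is not torsion. Laurent expansion along the fibres gives $\cO(G)=K$. So the restriction of a global operator to $G$ has constant coefficients in $\partial,\theta$, and $B=\w{\cD}(X)$ is the ring of entire functions in these two variables.

Near the point of $C_0$ above the origin there are coordinates $z,w$ with $\partial=\partial_z$ and $\theta=w\partial_w$. Let $\cM$ be the coadmissible module $\w{\cD}/(\w{\cD}z+\w{\cD}w)$ supported at this point. Its global sections are the entire series in $\partial_z,\partial_w$, and $\theta$ acts on $\partial_w^{j-1}$ by $-j$. Thus $\cM(X)$ contains $\bigoplus_{j\geq1}B/(\theta+j)$. The map $B\to B_0=K\langle\partial,\theta\rangle$ is flat, and $B_0/(\theta+j)\neq0$ since $|j|\leq1$. So $B_0\otimes_B\cM(X)$ is not a Noetherian module, and $\cM(X)$ is not coadmissible.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} K. Ardakov, S. Wadsley, \emph{$\w{\cD}$-modules on rigid analytic spaces I}, J. Reine Angew. Math. 747 (2019).
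\bibitem{BK} O. Ben-Bassat, K. Kremnizer, \emph{Non-Archimedean analytic geometry as relative algebraic geometry}, Ann. Fac. Sci. Toulouse Math. 26 (2017).
\bibitem{BMS} B. Bhatt, M. Morrow, P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem{Compl} A. Bode, \emph{Completed tensor products and a global approach to $p$-adic analytic differential operators}, Math. Proc. Cambridge Philos. Soc. 167 (2019).
\bibitem{Bode} A. Bode, \emph{A Proper Mapping Theorem for coadmissible $\w{\cD}$-modules}, M\"unster J. Math. 12 (2019), arXiv:1807.01086.
\bibitem{Six} A. Bode, \emph{Six operations for $\w{\cD}$-modules on rigid analytic spaces}, arXiv:2110.09398.
\bibitem{Fuj} T. Fujiwara, \emph{Varieties of small Kodaira dimension whose cotangent bundles are semiample}, Compositio Math. 84 (1992).
\bibitem{CP} \emph{Homogeneity of convex rationally connected varieties}, preprint, arXiv:2612.40929.
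\bibitem{Kiehl} R. Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. 2 (1967).
\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem{Luna} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).
\bibitem{Mum} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).
\bibitem{Mur} T. Murayama, \emph{Relative vanishing theorems for $\mathbf Q$-schemes}, Algebr. Geom. 12 (2025), arXiv:2101.10397.
\bibitem{ST} P. Schneider, J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003).
\bibitem{Temkin} M. Temkin, \emph{On local properties of non-Archimedean analytic spaces}, Math. Ann. 318 (2000).
\end{thebibliography}
\end{document}
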